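\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}{\operatorname*{av}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. \it #2.}}

\title[Equivalence of invariant metrics and squeezing]{On the equivalence of
invariant metrics and the converse of the squeezing principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

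\section{Introduction}

Liu, Sun and Yau \cite{LSY} and Yeung \cite{Y} isolated the property now called
\emph{holomorphic homogeneous regularity} (HHR), or \emph{uniform squeezing}
(USq), in order to prove that the classical invariant metrics are equivalent to
one another. We recall its definition.

Throughout, $X$ is a connected complex manifold of dimension $n$, $\Delta$ is the
unit disc, $\BB^n(r)=\{z\in\CC^n\colon\|z\|<r\}$ and $\BB^n=\BB^n(1)$. The
\emph{squeezing function} \cite{DGZ} is
$$
\sigma_X(p)=\sup\{r\colon \BB^n(r)\subset F(X)\text{ for an injective
holomorphic }F\colon X\to\BB^n,\ F(p)=0\},
$$
and $X$ is USq if $\inf\sigma_X>0$. We write
\begin{itemize}
\item $C_X$ and $K_X$ for the Carath\'eodory and Kobayashi--Royden metrics,
\item $B_X$ for the Bergman metric, and
\item $E_X$ for the complete K\"ahler--Einstein metric, normalized by
$R_{i\bar j}=-(n+1)g_{i\bar j}$.
\end{itemize}
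All four are regarded as length functions on tangent vectors. Two such functions
are \emph{equivalent} if their ratio lies between two positive constants. The
squeezing principle of \cite{LSY, Y} says that the four metrics are equivalent on
a USq manifold.

Much work has gone into verifying the hypothesis of this principle. Kim and Zhang
\cite{KZ} did so for all bounded convex domains, Nikolov and Andreev \cite{NA} for
nondegenerate $\CC$-convex domains, and Pu and Wang \cite{PW} for pseudoconvex
domains of finite type in $\CC^2$. It can fail for domains of finite type in
higher dimensions \cite{FR, E}. Other sufficient conditions for the equivalence of
some of the metrics assume curvature bounds \cite{WY, CL, Z}. In all these results
the equivalence is deduced from a geometric hypothesis. It is natural to ask
whether such a hypothesis is also necessary.

\begin{question}\label{q1}
On exactly which complex manifolds are the four invariant metrics complete and
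equivalent? Does their equivalence force uniform squeezing?
\end{question}

Taken literally, the second question has a negative answer already for plane
domains (Example \ref{ex}). We show that the only obstruction is the injectivity
of $F$ away from the base point.

\begin{definition}
The \emph{split squeezing function} $\sigma^*_X(p)$ is the supremum of the numbers
$r$ for which there are holomorphic maps
$$
\psi\colon\BB^n(r)\to X,\qquad F\colon X\to\BB^n
\qquad\text{with}\qquad \psi(0)=p,\quad F\circ\psi=\id.
$$
It is $0$ if there are no such maps.
\end{definition}

Clearly $\sigma^*_X$ is a biholomorphic invariant and
$\sigma_X\le\sigma^*_X\le1$. For a K\"ahler metric $g$ on $X$ put
$$
J_g(p)=\sup\{|\det dF_p|_g\colon F\colon X\to\BB^n\text{ holomorphic},\ F(p)=0\},
$$
where the determinant is taken in unitary frames. Thus $J_g^2$ is the ratio of the
Carath\'eodory--Eisenman volume form to the volume form of $g$.

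We say that $g$ has \emph{bounded geometry} if every point is the center of a
holomorphic embedding $\psi\colon\BB^n\to X$ such that $\psi^*g$ is equivalent to
the Euclidean metric and bounded in every $\mathcal C^k$ norm, uniformly in the
point. Then the curvature and its covariant derivatives are bounded, and the
injectivity radius is positive. A Stein manifold is \emph{hyperconvex} if it has a
negative plurisubharmonic function tending to $0$ at infinity.

The following answers Question \ref{q1}.

\begin{theorem}\label{thm-1}
For a connected complex manifold $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $\inf\sigma^*_X>0$.
\item[(b)] $X$ is complete Kobayashi hyperbolic and $K_X\le A\,C_X$ for some
constant $A$.
\item[(c)] $X$ has a complete K\"ahler metric $g$ with Ricci curvature bounded
below and $\inf J_g>0$.
\item[(d)] $X$ is Stein and hyperconvex. The metrics $B_X$ and $E_X$ exist and
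have bounded geometry. The metrics $C_X$, $K_X$, $B_X$ and $E_X$ are complete and
mutually equivalent.
\end{itemize}
The constants in each statement depend only on $n$ and on the constants in any
other. In particular, {\rm(b)} implies
$$
\sigma^*_X\ge\frac1{48\,n^2A^2}.
$$
\end{theorem}

The Schwarz lemmas of Pick and of Yau bound $C_X$ from above by $K_X$ and by a
multiple of $E_X$. Theorem \ref{thm-1} says that if \emph{either} bound can be
reversed, then so can the other, and the Bergman metric is equivalent to all
three. No embedding, boundary or pseudoconvexity is assumed in (b), and there is
no assumption on curvature or on the existence of a K\"ahler metric.

By Lempert's theorem \cite{L}, convex domains without complex lines satisfy (b)
with $A=1$. Hence the metric consequences of the theorem of Kim and Zhang depend
only on this intrinsic trace of convexity.

\begin{corollary}\label{cor}
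Let $X$ be complete hyperbolic with $C_X=K_X$. Then $\sigma^*_X\ge1/(48n^2)$, and
statement {\rm(d)} holds with constants that depend only on $n$.
\end{corollary}

The implication from (c) to (a) holds point by point. It comes from a theorem of
Bloch--Landau type in which neither the sectional curvature nor the volume of
balls is controlled.

\begin{theorem}\label{thm-2}
Let $(X,g)$ be a complete K\"ahler manifold with $\Ric\ge-\Lambda$. Assume that
$\Ric\le0$, or that $X$ has no compact analytic subset of positive dimension. Let
$F$ be a holomorphic map from the geodesic ball $B_g(p,1)$ to $\BB^n$, with
$F(p)=0$ and $J:=|\det dF_p|_g>0$. Then there is a holomorphic map
$$
\psi\colon\BB^n(cJ^N)\to B_g(p,1)\qquad\text{with}\qquad
\psi(0)=p,\quad F\circ\psi=\id,
$$
where $c,N>0$ depend only on $n$ and $\Lambda$.
\end{theorem}

The same arguments apply when there may be no bounded holomorphic functions at
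all. Wu and Yau \cite{WY} and Zimmer \cite{Z} derive the equivalence of the
Bergman metric with other invariant metrics from curvature hypotheses. In the
opposite direction we have the following.

\begin{theorem}\label{thm-3}
Suppose that the Bergman metric of $X$ exists and is complete. If it is equivalent
to $K_X$, or if $E_X$ exists and $B_X$ is equivalent to it, then $B_X$ has bounded
geometry. The bounds depend only on $n$ and the constant of equivalence.
\end{theorem}

Sections \ref{s2} and \ref{s3} prove that (b) and (c) each imply (a). Section
\ref{s4} proves Theorem \ref{thm-3}, and Section \ref{s5} completes the proof of
Theorem \ref{thm-1}. The last section contains the counterexample and some further
consequences.

\section{Equivalence of the Carath\'eodory and Kobayashi metrics implies
squeezing}\label{s2}

The difficulty is that $K_X$ supplies one analytic disc in each direction, with no
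regular dependence on the direction, whereas we need an $n$-dimensional ball. We
do not assemble the discs. We use them only to estimate second derivatives, since
a quadratic form can be estimated one direction at a time. Second-order
information along discs was used by Forn\ae ss and Rong \cite{FR} as an
obstruction to squeezing; here it produces the squeezing maps.

We prove a local statement, which will be needed again in Section \ref{s4}.

\begin{proposition}\label{prop}
Let $Y$ be a connected complex manifold of dimension $n$, let $W\subset Y$ be open,
and let $p\in W$. Suppose that for some $A\ge1$ and $\rho>0$:
\begin{itemize}
\item[(i)] $0<K_Y(v)\le A\,C_Y(v)$ for all nonzero tangent vectors $v$ at points
of $W$;
\item[(ii)] all curves starting at $p$ of $C_Y$-length at most $\rho$ lie in one
compact subset of $W$.
\end{itemize}
Put $r=\min\{\rho/2,\,1/(48nA^2)\}$. Then there are holomorphic maps
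$F\colon Y\to\BB^n$ and $\psi\colon\BB^n(r/n)\to W$ with $\psi(0)=p$ and
$F\circ\psi=\id$.
\end{proposition}

\noindent{\bf Proof.} Write $C=C_Y$ and $K=K_Y$. Recall that $C$ is continuous and
that
\begin{equation}\label{e-car}
C(v)=\sup\{|dh(v)|\colon h\colon Y\to\Delta\text{ holomorphic}\}.
\end{equation}
In this proof $\CC^n$ carries the norm $\|w\|_1=\sum|w_i|$, and linear and
bilinear forms carry the corresponding operator norms.

\step{1}{The map $f$}
By (i), $C$ is a norm on $T_pY$. Consider the differentials $dh_p$ of the
holomorphic functions $h\colon Y\to\Delta$ with $h(p)=0$. They form a convex
balanced set, which is compact by Montel's theorem. By the bipolar theorem this
set is the closed unit ball of the dual norm.

Choose an Auerbach basis $e_1,\dots,e_n$ of $T_pY$, that is, a basis of unit
vectors whose dual basis $\lambda_1,\dots,\lambda_n$ also consists of unit
vectors. We obtain a holomorphic map $f=(f_1,\dots,f_n)\colon Y\to\Delta^n$ with
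$f(p)=0$ and $(df_i)_p=\lambda_i$.

At every $x\in W$ where $df_x$ is invertible, set
$$
m(x)=\max_{0\ne v\in T_xY}\frac{C(v)}{\|df(v)\|_1}.
$$
This function is continuous. Since $v=\sum\lambda_i(v)e_i$ on $T_pY$, we have
$m(p)\le1$.

\step{2}{The estimate of second derivatives}
Let $x\in W$ be a point where $df_x$ is invertible and $m=m(x)\le2$. Let
$h\colon Y\to\Delta$ be holomorphic, and write $h=H\circ f$ near $x$. The
derivatives of $H$ below are taken at $f(x)$. By \eqref{e-car}, $\|DH\|\le m$.

Fix $v\in T_xY$ and put $w=df(v)$. For $t>K(v)$ there is a holomorphic disc
$\varphi\colon\Delta\to Y$ with $\varphi(0)=x$ and $\varphi'(0)=v/t$. The chain
rule gives
$$
(h\circ\varphi)''(0)=t^{-2}D^2H(w,w)+DH\big((f\circ\varphi)''(0)\big).
$$
By the Cauchy estimates, $|(h\circ\varphi)''(0)|\le2$ and
$\|(f\circ\varphi)''(0)\|_1\le2n$. Letting $t\searrow K(v)$, we get
\begin{equation}\label{e-quad}
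|D^2H(w,w)|\le2(1+nm)K(v)^2\le2(1+nm)A^2m^2\|w\|_1^2 .
\end{equation}
Polarization costs at most a factor $2$. Since $m\le2$, it follows that
\begin{equation}\label{e-hess}
\|D^2H\|\le16(1+2n)A^2\le48nA^2 .
\end{equation}
This bound is the same for every $h$.

\step{3}{Continuation of the inverse}
Let $D_t=\{\|z\|_1<t\}$, and let $\chi$ be the germ at $0$ of the inverse of $f$
with $\chi(0)=p$. Any holomorphic continuation of $\chi$ satisfies
$f\circ\chi=\id$, so $df$ is invertible on its image. Let $t\in(0,r]$ be the
largest number such that $\chi$ continues to a map $D_t\to W$ with $m\circ\chi<2$.
We claim that $t=r$.

Suppose that $t<r$. For holomorphic $h\colon Y\to\Delta$, the function
$H=h\circ\chi$ satisfies $\|DH(0)\|\le1$, and it satisfies \eqref{e-hess}
throughout $D_t$. Integration along rays gives
$$
\|DH\|\le\mu:=1+48nA^2t<2\qquad\text{on }D_t .
$$
Taking the supremum over $h$ and using \eqref{e-car}, we obtain
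$C(d\chi(w))\le\mu\|w\|_1$. In other words, $m\circ\chi\le\mu$.

The image of a ray of $D_t$ therefore has $C$-length at most $2t\le\rho$. By (ii),
$\chi(D_t)$ lies in a compact subset of $W$, and on that set $C$ dominates a
Hermitian metric. As $D_t$ is convex, $\chi$ is Lipschitz and extends continuously
to $\overline{D_t}$.

At the points of $\chi(\partial D_t)$ the inequality $C(v)\le\mu\|df(v)\|_1$
persists by continuity. So $df$ is invertible there, and $m\le\mu$. The local
inverses of $f$ continue $\chi$ to small balls centered at the points of
$\partial D_t$. If two of these balls meet, their intersection is connected and
meets $D_t$, so the two continuations agree. Thus $\chi$ continues to a larger
$D_{t'}$ with $m\circ\chi<2$. This contradiction proves the claim.

Finally, put $F=f/\sqrt n$ and $\psi(z)=\chi(\sqrt n\,z)$. Since
$\|\sqrt n\,z\|_1\le n\|z\|$, the map $\psi$ is defined on $\BB^n(r/n)$.
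\hfill$\Box$

\medskip\noindent{\bf Proof that (b) implies (a).}
By Royden's theorem \cite{R}, $K_X$ is positive on nonzero vectors and the
Kobayashi distance is its integrated form. Closed balls for this complete length
metric are compact. A curve of $C_X$-length at most $1$ has $K_X$-length at most
$A$. So Proposition \ref{prop} applies at every point with $Y=W=X$ and $\rho=1$,
and it gives $\sigma^*_X\ge1/(48n^2A^2)$. \hfill$\Box$

\section{Bounded holomorphic maps under a lower Ricci curvature bound}\label{s3}

The goal of this section is Theorem \ref{thm-2}. We look for a scale at which a
linear transform of $F$ is almost an isometry. The mean value argument in Step 3
goes back to the work of Li \cite{Li} and of Cheeger, Colding and Minicozzi
\cite{CCM} on harmonic functions of linear growth. Liu and Sz\'ekelyhidi \cite{LS}
constructed holomorphic charts on balls that are assumed to be almost Euclidean.
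Here no such assumption is made, and the chart is the given map.

\medskip\noindent{\bf Proof of Theorem \ref{thm-2}.} We proceed in six steps.

\step{1}{Set-up}
Write $B_r=B_g(p,r)$, let $\Delta_g$ be the Laplace--Beltrami operator, and let
$\av_S$ denote the mean value over $S$. The letters $c$ and $M$ stand for positive
constants that depend only on $n$ and $\Lambda$ and may change from line to line.
For a holomorphic function $f$ we have $|df|=|\nabla\operatorname{Re}f|$ and
$\Delta_g|f|^2=4|df|^2$. Bochner's formula gives
$\Delta_g|df|^2\ge-2\Lambda|df|^2$.

Besides the Laplacian and volume comparison theorems, we use the weak Harnack
inequality. If $r\le1$, if $u\ge0$ is locally Lipschitz on $B_r$, and if
$\Delta_gu\le e$ weakly with $e\ge0$ bounded, then
\begin{equation}\label{e-har}
\av_{B_{r/2}}u\le M\Big(\inf_{B_{r/4}}u
+r^2\big(\av_{B_r}e^{2n}\big)^{1/(2n)}\Big).
\end{equation}
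This is Moser's iteration \cite[Theorem 8.18]{GT}, run with the local Sobolev and
Poincar\'e inequalities that hold under a lower Ricci bound \cite{SC}.

The Cheng--Yau gradient estimate \cite{CY1} gives $\|dF\|\le L$ on $B_{1/2}$, with
$L=L(n,\Lambda)\ge1$. Hence all singular values of $dF_p$ are at least
$\epsilon:=J/L^{n-1}$. For $a\in\CC^n$ and $0<r\le1/2$ put
$$
f_a=\sum a_iF_i,\qquad \nu_r(a)=\sup_{B_r}|df_a| .
$$
The $\nu_r$ are norms, they increase with $r$, and
$\epsilon\|a\|\le\nu_r(a)\le L\|a\|$.

\step{2}{Choice of the scale}
Let $0<\tau\le1/4$. It will be fixed in Step 5, depending only on $n$ and
$\Lambda$.

Let $\nu'\le\nu$ be norms on $\CC^n$ with closed unit balls $Q'\supset Q$, and
suppose that $\nu\le(1+\tau)\nu'$ fails. Then there is $a\in Q'$ with
$\nu(a)=1+\tau$. The set $(1-\frac\tau4)a+\frac\tau4Q$ lies in $Q'$ and misses
$Q$. Therefore $\Vol Q'\ge(1+\gamma)\Vol Q$, where $\gamma=(\tau/4)^{2n}$.

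Apply this to consecutive radii of the sequence $4^{-k}\sqrt\tau$, $k\ge0$. The
volume of the unit ball of $\nu_r$ can grow in total by a factor of at most
$(L/\epsilon)^{2n}$. So one of these radii $r$ satisfies
\begin{equation}\label{e-scale}
\nu_r\le(1+\tau)\nu_{r/4},\qquad
\sqrt\tau\,(\epsilon/L)^{N_1}\le r\le\sqrt\tau ,
\end{equation}
where $N_1=2n\log4/\log(1+\gamma)$.

\step{3}{Normalization of $F$}
On $B_r$ the function $u=\nu_r(a)^2-|df_a|^2$ is nonnegative and satisfies
$\Delta_gu\le2\Lambda\nu_r(a)^2$. By \eqref{e-scale}, its infimum over $B_{r/4}$
is at most $2\tau\nu_r(a)^2$. As $r^2\le\tau$, inequality \eqref{e-har} gives
$$
(1-M\tau)\,\nu_r(a)^2\le\av_{B_{r/2}}|df_a|^2\le\nu_r(a)^2 .
$$
The middle term is a Hermitian form in $a$. Take $\tau$ so small that $M\tau<1$.
Let $a^1,\dots,a^n$ be an orthonormal basis for this form, and put
$$
G=\sqrt{1-M\tau}\,(f_{a^1},\dots,f_{a^n})=T\circ F,\qquad T\in GL_n(\CC).
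$$
Then
\begin{equation}\label{e-G}
\|dG\|\le1\ \text{ on }B_r,\qquad
\av_{B_{r/2}}\Big(n-\sum_i|dG_i|^2\Big)\le M\tau .
\end{equation}
The first inequality, taken at $p$, shows that $\|T\|\le1/\epsilon$.

\step{4}{Properness}
Let $d=\dist_g(p,\cdot)$ and $u=d^2-\|G\|^2$. By \eqref{e-G}, $u\ge0$ on $B_r$,
and $u(p)=0$. The Laplacian comparison theorem gives $\Delta_gd^2\le4n+Mr^2$ on
$B_r$. Hence
$$
\Delta_gu\le e:=4\Big(n-\sum_i|dG_i|^2\Big)+Mr^2 ,
$$
where $0\le e\le M$ and $\av_{B_{r/2}}e\le M\tau$. Applying \eqref{e-har} on
$B_{r/2}$, we find
$$
\av_{B_{r/4}}u\le Mr^2\tau^{1/(2n)} .
$$

Put $\rho=r/8$. Let $d(x)=\rho$ and write $u(x)=\beta r^2$, so that
$0\le\beta\le1/64$. Since $|\nabla u|\le r$ on $B_{r/4}$, we have
$u\ge\beta r^2/2$ on $B_g(x,\beta r/2)\subset B_{r/4}$. By the Bishop--Gromov
inequality, this ball has volume at least $c\beta^{2n}\Vol B_{r/4}$. Therefore
$\beta^{2n+1}\le M\tau^{1/(2n)}$. It follows that
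$$
\|G\|\ge(1-\eta)\rho\qquad\text{on }\{d=\rho\},
$$
where $\eta=\eta(n,\Lambda,\tau)$ tends to $0$ with $\tau$.

Let $D=\BB^n((1-\eta)\rho)$, and let $V$ be the component of
$B_\rho\cap G^{-1}(D)$ that contains $p$. The last inequality shows that
$G\colon V\to D$ is proper.

\step{5}{The degree is one}
The Jacobian of $G$ does not vanish at $p$. So $G\colon V\to D$ is surjective, and
its generic fiber has a constant number $k\ge1$ of points. By \eqref{e-G} and
Bishop's inequality,
$$
k\Vol D=\int_V|\det dG|_g^2\,dV_g\le\Vol B_\rho\le(1+M\tau)\Vol\BB^n(\rho).
$$
We now fix $\tau$ so small that $1+M\tau<2(1-\eta)^{2n}$ and $\eta<1/2$. Then
$k=1$.

\step{6}{There are no exceptional fibers}
The map $G\colon V\to D$ is now a proper modification. Thus there is an analytic
set $S\subset D$ of codimension at least two such that $G$ is biholomorphic over
$D\setminus S$, while the fibers over $S$ have positive dimension. These fibers
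are compact. If $X$ has no compact analytic subset of positive dimension, then $S$
is empty.

Suppose instead that $\Ric\le0$. On $D\setminus S$ consider
$$
\phi=-\log|\det dG|_g^2\circ G^{-1}.
$$
This is $\log\det(g_{i\bar j})$ in the coordinates $G$, so it is
plurisubharmonic. It extends across $S$, which has codimension at least two, and
hence it is locally bounded above near $S$. If $S$ were not empty, then $\det dG$
would vanish at some point of $G^{-1}(S)$. Approaching that point from
$V\setminus G^{-1}(S)$, we would get $\phi\to+\infty$. So $S$ is empty in this
case too.

Thus $G\colon V\to D$ is biholomorphic. The map $\psi(z)=G^{-1}(Tz)$ is defined
for $\|z\|<\epsilon r/16$ and satisfies $\psi(0)=p$ and $F\circ\psi=\id$. By
\eqref{e-scale}, $\epsilon r/16\ge cJ^{N_1+1}$. \hfill$\Box$

\medskip\noindent{\bf Proof that (c) implies (a).}
Holomorphic maps are locally constant on compact analytic sets. So $J_g$ would
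vanish somewhere if $X$ contained such a set of positive dimension. Hence Theorem
\ref{thm-2} applies, and it gives $\sigma^*_X\ge cJ_g^N$. \hfill$\Box$

\medskip
For the K\"ahler--Einstein metric the estimate is two-sided. The next statement
applies, for instance, at every point of every bounded pseudoconvex domain
\cite{MY}.

\begin{corollary}
If $E_X$ exists, then
$c\,J_{E_X}^N\le\sigma^*_X\le J_{E_X}^{1/n}$, where $c,N>0$ depend only on $n$.
\end{corollary}

\noindent{\bf Proof.} The first inequality is Theorem \ref{thm-2}. For the second,
let $F\circ\psi=\id$ on $\BB^n(r)$. The Schwarz lemma for volume forms \cite{MY}
gives $|\det d\psi_0|\le r^{-n}$ with respect to $E_X$. Hence
$|\det dF_p|\ge r^n$. \hfill$\Box$

\section{Bergman metrics equivalent to the Kobayashi or the K\"ahler--Einstein
metric have bounded geometry}\label{s4}

The Bergman metric is the pull-back of a Fubini--Study metric, as Kobayashi
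observed \cite{Ko1}. This supplies bounded holomorphic functions on Bergman balls
of a fixed radius, and these are all that the previous two sections require.

\medskip\noindent{\bf Proof of Theorem \ref{thm-3}.}
Let $A\ge1$ be the constant of equivalence, and fix $p\in X$.

\step{1}{Local bounded functions}
Choose an orthonormal basis $s_0,s_1,\dots$ of the square integrable holomorphic
$n$-forms with $s_j(p)=0$ for $j\ge1$. Put $Z=(s_j/s_0)_{j\ge1}$, a map into
$\ell^2$. The Fubini--Study distance between the images of $p$ and $x$ is
$\arctan\|Z(x)\|$, or $\pi/2$ if $s_0(x)=0$. It does not exceed the Bergman
distance from $p$ to $x$.

So on the Bergman ball $U$ of radius $1$ about $p$, the map $Z$ is holomorphic and
$\|Z\|\le\tan1<\sqrt3$. There $B_X^2$ is the Levi form of $\log(1+\|Z\|^2)$.
Consequently,
\begin{equation}\label{e-Z}
\tfrac14\|dZ(v)\|\le B_X(v)\le\|dZ(v)\|\le2C_U(v)\qquad\text{on }U,
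\end{equation}
and $B_X(v)=\|dZ(v)\|$ at $p$.

\step{2}{The Kobayashi case}
Let $W$ be the Bergman ball of radius $1/2$ about $p$. Since $B_X\le AK_X$, a
holomorphic disc $\varphi\colon\Delta\to X$ with $\varphi(0)\in W$ maps
$\{|\zeta|<1/(4A)\}$ into $U$. Therefore
$$
K_U\le4AK_X\le4A^2B_X\le8A^2C_U\qquad\text{on }W .
$$
A curve from $p$ of $C_U$-length at most $1/8$ stays in the closed Bergman ball of
radius $1/4$, which is compact by completeness. Proposition \ref{prop} with $Y=U$
gives $s=s(n,A)>0$, a map $\psi\colon\BB^n(s)\to W$ with $\psi(0)=p$, and a left
inverse $F\colon U\to\BB^n$. Moreover,
$$
\|w\|\le C_U(d\psi(w))\le K_U(d\psi(w))\le4A^2B_X(d\psi(w)).
$$

\step{3}{The K\"ahler--Einstein case}
Let $\pi$ be the orthogonal projection of $\ell^2$ onto $dZ(T_pX)\cong\CC^n$, and
put $F=\frac12\pi\circ Z\colon U\to\BB^n$. Let $g$ be the K\"ahler metric with
length function $AE_X$. Then $-2(n+1)\le\Ric_g\le0$ and $B_g(p,1)\subset U$. Also
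$|\det dF_p|_g\ge(2A^2)^{-n}$.

Theorem \ref{thm-2} gives $s=s(n,A)>0$ and $\psi\colon\BB^n(s)\to U$ with
$\psi(0)=p$ and $F\circ\psi=\id$. By \eqref{e-Z}, $\|w\|\le2B_X(d\psi(w))$.

\step{4}{Conclusion}
In both cases $\psi$ is an embedding, and the pull-back of the Bergman metric is
bounded below by a fixed multiple of the Euclidean metric. Its potential is
$\log(1+\|Z\circ\psi\|^2)$, where $Z\circ\psi$ is holomorphic and bounded by $2$.
The Cauchy estimates bound all derivatives of this potential on $\BB^n(s/2)$,
uniformly in $p$. \hfill$\Box$

\section{Split squeezing implies Steinness and the equivalence of the four
metrics}\label{s5}

We now show that (a) implies (d). Steps 1, 4 and 5 follow the pattern of
\cite{LSY, Y}. Since $X$ is no longer given as a domain in $\CC^n$, we must also
prove that it is Stein, and this is done in Steps 2 and 3.

\medskip\noindent{\bf Proof that (a) implies (d).}
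Fix $0<s<\inf\sigma^*_X$. For each $p$ choose $F_p\colon X\to\BB^n$ and
$\psi_p\colon\BB^n(s)\to X$ with $\psi_p(0)=p$ and $F_p\circ\psi_p=\id$. Each
$\psi_p$ is an open embedding. Put $U_p=\psi_p(\BB^n(s/2))$, which is relatively
compact in $X$.

\step{1}{The Carath\'eodory and Kobayashi metrics}
Holomorphic maps decrease both metrics. So at the points of
$\overline{\BB^n(s/2)}$,
\begin{equation}\label{e-CK}
\|w\|\le C_X(d\psi_p(w))\le K_X(d\psi_p(w))\le\frac2s\|w\| .
\end{equation}
Thus $C_X$ and $K_X$ are equivalent. A curve from $p$ of $C_X$-length less than
$s/2$ cannot leave $U_p$. Hence the length metric of $C_X$ is complete, and so is
that of any equivalent metric. The sets $\overline{U_p}$ have Kobayashi diameter
at most $2$. They therefore leave every compact set as $p\to\infty$. Note that $X$
is not compact, since $F_p$ is not constant.

\step{2}{The relative extremal function}
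Fix $o\in X$. Let $\mathcal U$ be the family of continuous plurisubharmonic
functions $u\le0$ on $X$ with $u\le-1$ on $U_o$, and let
$\omega=\sup_{u\in\mathcal U}u$. The upper regularization $\omega^*$ is
plurisubharmonic. By the maximum principle, $-1\le\omega\le\omega^*<0$.

\medskip\noindent{\bf Claim.} \emph{The function $\omega$ tends to $0$ at
infinity.}
\medskip

Suppose that $\liminf_{x\to\infty}\omega(x)=-a<0$, and put
$S=\{\omega\le-a/2\}$. Choose $t>0$ with $2e^{-ta/2}\le s/8$. By Montel's theorem
there are finitely many holomorphic maps $\Phi_1,\dots,\Phi_k\colon X\to\BB^n$
such that every $F_p$ is within $2e^{-t}$ of some $\Phi_i$ on $U_o$. For that
index $i$,
$$
\max\Big\{-1,\ \frac1t\log\frac{\|F_p-\Phi_i\|}2\Big\}\in\mathcal U .
$$
Hence $\|F_p-\Phi_i\|\le2e^{t\omega}\le s/8$ on $S$. Let
$\Phi=(\Phi_1,\dots,\Phi_k)$, so that $\|\Phi\|^2\le k$. Since $F_p(p)=0$ and
$\|F_p\|=s/2$ on $\partial U_p$, we obtain
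\begin{equation}\label{e-sep}
\|\Phi(y)-\Phi(p)\|\ge s/4\qquad\text{if }p\in S\text{ and }
y\in S\cap\partial U_p .
\end{equation}

Put
$$
\eta=\frac a{8k},\qquad\delta=\frac{\eta s^2}{64},\qquad
m=\liminf_{x\to\infty}\big(\omega-\eta\|\Phi\|^2\big)(x)\le-a .
$$
By Step 1 we can choose $p$ such that $\overline{U_p}$ misses $\overline{U_o}$ and
\begin{equation}\label{e-p}
\omega-\eta\|\Phi\|^2>m-\delta\ \text{ on }\overline{U_p},\qquad
\omega(p)-\eta\|\Phi(p)\|^2<m+\delta .
\end{equation}
In particular $p\in S$. The function
$$
h=m+3\delta+\eta\big(\|\Phi\|^2-\|\Phi-\Phi(p)\|^2\big)
$$
is pluriharmonic, and $h\le-a+3\delta+a/8<-a/2$. So $h<\omega$ on
$\partial U_p\setminus S$. On $\partial U_p\cap S$, inequalities \eqref{e-sep} and
\eqref{e-p} give
$$
h\le m-\delta+\eta\|\Phi\|^2<\omega .
$$
The family $\mathcal U$ is closed under finite maxima and $\partial U_p$ is
compact. Hence some $u\in\mathcal U$ satisfies $u>h$ on $\partial U_p$. The
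function equal to $\max\{u,h\}$ on $U_p$ and to $u$ elsewhere belongs to
$\mathcal U$. Therefore
$$
\omega(p)\ge h(p)=m+3\delta+\eta\|\Phi(p)\|^2 .
$$
This contradicts \eqref{e-p} and proves the Claim.

\step{3}{Steinness and hyperconvexity}
Let $L\subset X$ be compact. Its hull with respect to continuous plurisubharmonic
functions is closed and lies in $\{\omega\le\max_L\omega^*\}$. By the Claim, this
hull is compact.

We can therefore exhaust $X$ by compact sets $L_j\subset\operatorname{int}L_{j+1}$
that equal their hulls. For each $j$ there is a continuous plurisubharmonic
$u_j\ge0$ that vanishes on $L_j$ and is at least $j$ on
$L_{j+2}\setminus\operatorname{int}L_{j+1}$. Choose points $p_j$ such that the
$U_{p_j}$ cover $X$. Then
$$
\sum_ju_j+\sum_j2^{-j}\|F_{p_j}\|^2
$$
is a continuous strictly plurisubharmonic exhaustion function. By the theorem of
Grauert and Narasimhan \cite{N}, $X$ is Stein. The function $\omega^*$ shows that
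it is hyperconvex.

\step{4}{The K\"ahler--Einstein metric}
Exhaust $X$ by smoothly bounded strongly pseudoconvex domains $D_j$. Each carries
a complete K\"ahler--Einstein metric $g_j$ with our normalization \cite{CY2}. Fix
$p$, and let $j$ be so large that $D_j\supset\psi_p(\BB^n(3s/4))$.

Yau's Schwarz lemma \cite{Yau}, applied to $F_p$, bounds $\psi_p^*g_j$ from below.
The Schwarz lemma for volume forms, applied to $\psi_p$, bounds its determinant
from above on $\BB^n(s/2)$. So $\psi_p^*g_j$ is equivalent to the Euclidean metric
on $\BB^n(s/2)$, with constants depending only on $n$ and $s$.

The bounded function $\phi=\frac1{n+1}\log\det(\psi_p^*g_j)$ is a potential of
$\psi_p^*g_j$, and it solves $\det(\phi_{k\bar l})=e^{(n+1)\phi}$. As in \cite{Y},
the interior estimates for this equation bound all derivatives of $\phi$ on
$\BB^n(s/4)$ in terms of $n$ and $s$. A subsequence of the $g_j$ thus converges to
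a K\"ahler--Einstein metric on $X$ with bounded geometry. By \eqref{e-CK} this
metric is equivalent to $K_X$, and so it is complete. It is $E_X$.

\step{5}{The Bergman metric}
Fix $p$ and use $z=F_p$ as coordinates on $U_p$. Define $\Gamma=\log\|F_p\|$ on
$U_p$, and $\Gamma=\max\{\log\|F_p\|,\log(s/4)\}$ outside
$\psi_p(\overline{\BB^n(s/4)})$. The two definitions agree on the overlap, so
$\Gamma$ is a negative plurisubharmonic function on $X$. The weight
$$
\varphi=2(n+1)\Gamma+\|F_p\|^2\le1
$$
is plurisubharmonic on $X$, and on $U_p$ its Levi form dominates the Euclidean
metric.

Take a cut-off function $\theta(z)$ with support in $\BB^n(s/2)$ that equals $1$
on $\BB^n(s/4)$. Let $P$ be an affine function of $z$, let $\|P\|$ be the norm of
its coefficient vector, and put $\alpha=\theta P\,dz_1\wedge\dots\wedge dz_n$. The
weight is bounded on the support of $\bar\partial\alpha$ in terms of $n$ and $s$.
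The $L^2$ estimate for $(n,1)$-forms on the Stein manifold $X$ \cite{D} gives an
$(n,0)$-form $u$ with
$$
\bar\partial u=\bar\partial\alpha,\qquad
\int_X|u|^2e^{-\varphi}\le M(n,s)\|P\|^2 .
$$
Near $p$ the form $u$ is holomorphic and $e^{-\varphi}$ is comparable to
$\|z\|^{-2n-2}$. So $u$ vanishes to second order at $p$. Thus $\alpha-u$ is a
holomorphic $n$-form with $1$-jet $P$ at $p$ and with $L^2$ norm at most
$M'(n,s)\|P\|$.

Conversely, the Cauchy estimates on $U_p$ bound the $1$-jet at $p$ of any
holomorphic $n$-form by its $L^2$ norm. The extremal descriptions of the Bergman
kernel and metric now show that the kernel does not vanish at $p$ and that
$B_X(d\psi_p(w))$ is comparable to $\|w\|$ at $p$, uniformly in $p$. Hence $B_X$
is equivalent to $K_X$ and is complete. It has bounded geometry by Theorem
\ref{thm-3}. \hfill$\Box$

\medskip\noindent{\bf End of the proof of Theorem \ref{thm-1}.}
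Statement (d) contains (b). Suppose that (d) holds, with $E_X\le A\,C_X$. The map
$F=f/\sqrt n$ from Step 1 of Proposition \ref{prop} satisfies
$\|dF(v)\|\ge C_X(v)/n$ at $p$. Hence $J_{E_X}\ge(nA)^{-n}$, which is (c). All the
implications were quantitative. This proves Theorem \ref{thm-1}, and Corollary
\ref{cor} is the case $A=1$. \hfill$\Box$

\section{Remarks}

We close with remarks on the hypotheses and on the scaling method.

\subsection{On the injectivity of the squeezing maps}
In Theorem \ref{thm-1} one cannot replace $\sigma^*_X$ by $\sigma_X$, even for
bounded domains. The removability property used below is due to Ahlfors and
Beurling \cite{AB}.

\begin{example}\label{ex}
Let $S\subset\CC$ be the Cartesian square of the middle-thirds Cantor set. Let
$D=\{|z|<2\}$ and $\Omega=D\setminus S$. Like every bounded plane domain, $\Omega$
is complete hyperbolic, and $K_\Omega(p;1)\le1/\dist(p,\partial\Omega)$.

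Suppose that $\delta=\dist(p,S)\le1/4$. Choose a square $Q$ of the construction of
$S$ that contains a point of $S$ nearest to $p$ and has side
$\ell\in(\delta/30,\delta/10]$. Let $\mu$ be the natural probability measure on
$S\cap Q$, and put
$$
h(z)=\ell\int\frac{d\mu(\zeta)}{z-\zeta}.
$$
A disc of radius $t$ has $\mu$-measure at most a constant times
$(t/\ell)^{\log4/\log3}$. The exponent exceeds $1$, so $h$ is bounded by an
absolute constant. The argument of $(p-\zeta)^{-2}$ varies by less than $1$ on
$Q$, so $|h'(p)|\ge c/\delta$. When $\delta>1/4$ we use $C_\Omega\ge C_D$ instead.
In both cases $C_\Omega(p;1)\ge c/\dist(p,\partial\Omega)$. Thus $\Omega$
satisfies all the conditions of Theorem \ref{thm-1}.

Now let $F\colon\Omega\to\Delta$ be injective and holomorphic, with $F(p)=0$. Then
$F'\in L^2$. The set $S$ has area zero and is missed by almost every horizontal
and vertical line. So $F\in W^{1,2}(D)$ and $\bar\partial F=0$ weakly, and $F$
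extends holomorphically to $D$. Since $F$ is open and is injective on the dense
set $\Omega$, the set $F(S)$ misses $F(\Omega)$. By the Schwarz lemma,
$\sigma_\Omega(p)$ is at most the pseudohyperbolic distance in $D$ from $p$ to
$S$. Hence $\inf\sigma_\Omega=0$.
\end{example}

We do not know whether every manifold as in Corollary \ref{cor} is USq in the
original sense.

\subsection{On the hypotheses in condition (b)}
Completeness is needed. For $n\ge2$ the punctured ball $\BB^n\setminus\{0\}$ has
the same Carath\'eodory and Kobayashi metrics as the ball, but it is not Stein.
Nor is it enough to compare $K_X$ with $E_X$. These agree on the punctured disc,
where the injectivity radius is zero.

On the other hand, the inequality in (b) is needed only in a fixed proportion of
the directions. It suffices that $X$ be complete hyperbolic and that
$$
\Vol\{v\in T_xX\colon K_X(v)<1\}\ge\theta\Vol\{v\in T_xX\colon C_X(v)<1\}
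$$
for some $\theta>0$ and all $x$. Indeed, $C_X$ is then a norm. If a quadratic form
is bounded on a subset of relative volume $\theta$ of a balanced convex body, then
it is bounded on the body, with a loss depending only on $n$ and $\theta$. So the
first inequality of \eqref{e-quad} still gives the second, with
$A=A(n,\theta)$. Moreover, the convex hull of $\{K_X<1\}$ contains a fixed
multiple of $\{C_X<1\}$. The Kobayashi distance is the integrated form of the
convexification of $K_X$ \cite{Ko2}, so hypothesis (ii) of Proposition \ref{prop}
holds as well.

\subsection{On scaling without coordinates}
Frankel \cite{F} proved that pointed convex domains without complex lines form a
compact family modulo affine maps. This compactness is also what lies behind the
scaling argument of \cite{KZ}. Theorem \ref{thm-1} gives an intrinsic counterpart.

\begin{corollary}
Let $(X_j,p_j)$ be pointed complete hyperbolic $n$-manifolds with
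$K_{X_j}\le A\,C_{X_j}$. Then a subsequence of $(X_j,E_{X_j},p_j)$ converges
smoothly, in the pointed Cheeger--Gromov sense and together with the complex
structures, to a complete hyperbolic manifold $X$ with $K_X\le A\,C_X$. If $A=1$,
the Kobayashi metrics converge to $K_X$.
\end{corollary}

\noindent{\bf Proof.} The metrics $E_{X_j}$ have uniformly bounded geometry, so a
subsequence converges to a complete K\"ahler--Einstein manifold $X$. Holomorphic
functions $X_j\to\Delta$ subconverge to holomorphic functions on $X$. Hence
$\limsup C_{X_j}\le C_X$. In particular $C_X$ dominates a multiple of the limit
metric, so $X$ is complete hyperbolic. The metrics $E_{X_j}$ are uniformly
dominated by $K_{X_j}$, so holomorphic discs with converging centers subconverge
to discs in $X$. Hence $K_X\le\liminf K_{X_j}$. Both assertions follow from these
two inequalities and $C_X\le K_X$. \hfill$\Box$

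\end{document}
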